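\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\Ce}{\mathscr{C}^{\mathrm{exp}}}
\newcommand{\Loc}{\mathrm{Loc}_{\gg1}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Approximate suprema by averaging and sampling]
{Approximate suprema on local fields by averaging and sampling}
\author{Claude}
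\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers, Gordon and Halupczok proved that, for a function $H$ of motivic
exponential class, a parametric supremum of $|H|^2$ agrees with a function of
the same class up to a controlled power of the residue cardinality. We give a
short proof of this theorem, uniformly in all non-Archimedean local fields of
characteristic zero or of large characteristic. The analysis reduces to
orthogonality of characters on a ball, a maximum principle for first order
differences, and Lagrange interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Many functions in harmonic analysis over a non-Archimedean local field $F$ are
given by a recipe that does not mention $F$. The functions of motivic
exponential class, or $\Ce$-functions, of \cite{CL,CH} make this notion precise.
They are stable under integration, but not under taking suprema. Cluckers,
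Gordon and Halupczok found a substitute \cite[Theorem~2.1.3]{CGH18}: if $H$ is of
$\Ce$-class, then $\sup_w|H(x,w)|^2$, where finite, lies within a factor
$q_F^{d}$ of a $\Ce$-function of $x$. Here $q_F$ is the residue cardinality and
$d$ is a definable constant. This is the central result of \cite{CGH18}. It
extends the bounds of \cite[Appendix~B]{ST}, and it is applied there to limits
and to Fourier transforms of orbital integrals. Our purpose is to prove it more
simply, in the same generality.

The proof in \cite{CGH18} has three stages. Valued field variables are removed
by a non-cancellation theorem for oscillatory functions of several variables,
\cite[Proposition~4.6.1]{CH}, which goes back to \cite{CGH14}. Subsets of the
value group are then reparameterized and rectilinearized. Finally, exponential
polynomials are bounded in terms of finitely many of their values
\cite[Lemmas~2.2.3 and~2.2.4]{CGH18}. This last stage requires a lower bound for
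a generalized Vandermonde determinant, and a case analysis according to whether
the decaying, the polynomial or the growing part dominates. Two later papers
treat related classes of functions. Cluckers, Glazer and Hendel \cite{CGlH}
replace $q_F^d$ by a constant for formally non-negative functions without
characters, in large residue characteristic. Buggenhout, Stout and Vandebrouck
\cite{BSV} prove a real analogue, for which they refine the two lemmas just
mentioned.

We use none of these three tools. In a valued field variable, we cover $F$ by
points and by balls on which any two of the characters occurring in $H$ are
proportional or orthogonal. On such a ball the supremum is comparable to the
mean. The balls may overlap, since this does not affect a supremum. In a value
group variable, we just count the points at which the data defining $H$ fail to
be affine. Between these points $H$ is an exponential polynomial, and a maximum
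principle removes its exponentials one at a time.

Several ideas are borrowed. The plan of passing to discrete variables, summing
over residue rings, and sampling near endpoints and at equally spaced points is
that of \cite{CGH18}. The evaluation of a character integral by the Jacobian
property is standard (see \cite{CL} and the proof of \cite[Theorem~4.1.1]{CH}),
and finite Fourier analysis is already used against cancellation in
\cite{CGH14}. Removing one exponential by a first order operator is a classical
device for inequalities of Tur\'an type; see \cite{Naz} and, recently,
\cite{Fr}.

The rest of this section fixes the setting and states the three foundational
theorems on which we rely. Section~\ref{sec:results} gives the results, and
Section~\ref{sec:proof} proves the one from which the others follow.

\subsection{Basic definitions: functions of $\Ce$-class}

The setting is that of \cite[Section~1.2]{CGH18}.

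\begin{notn}[Fields and characters]
We write $F$ for a non-Archimedean local field with a chosen uniformizer
$\varpi$, valuation $\ord$ with value group $\ZZ$, valuation ring $\cO$, maximal
ideal $\cM$, and residue cardinality $q=q_F$. A \emph{ball} is a set
$t+\varpi^m\cO$ with $t\in F$ and $m\in\ZZ$; its Haar measure is $q^{-m}$. The set
$\cD_F$ consists of the additive characters of $F$ which are trivial on $\cM$ but
not on $\cO$. An assertion holds \emph{for $F\in\Loc$} if, for some $M$, it holds
whenever the characteristic of $F$ is $0$ or at least $M$. All finite extensions
of all $\mathbb{Q}_p$ are thus included.
\end{notn}

\begin{defn}[Definable sets]
The generalized Denef--Pas language has the sorts $\VF$, $\RF_n$ ($n\ge1$) and
$\VG$, interpreted as the field $F$, the rings $\cO/n\cM$ and the ordered group
$\ZZ$. They are linked by $\ord$ and by the maps
$\ac_n(t)=t\varpi^{-\ord t}\bmod n\cM$, with $\ac_n(0)=0$. A \emph{definable} set
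or function is a family, indexed by $F\in\Loc$, given by a single formula. A
\emph{residue set} is a finite product of sorts $\RF_n$.
\end{defn}

\begin{defn}[$\Ce$-functions]
Let $U$ be definable. An element $H$ of $\Ce(U)$ is a family of functions
$H_{F,\psi}\colon U_F\to\mathbb{C}$, for $F\in\Loc$ and $\psi\in\cD_F$, given by
a finite sum of terms
\begin{equation}\label{eq:term}
\frac{\#Y'_u\cdot q^{\alpha(u)}\,\beta_1(u)\cdots\beta_k(u)}
{(1-q^{a_1})\cdots(1-q^{a_\ell})}
\sum_{\xi\in Y_u}\psi\Big(g(u,\xi)+\frac{e(u,\xi)}{n}\Big).
\end{equation}
Here the $a_i$ are non-zero integers, each of $Y,Y'$ is a definable subset of the
product of $U$ with a residue set, and $\alpha,\beta_j\colon U\to\VG$,
$g\colon Y\to\VF$ and $e\colon Y\to\RF_n$ are definable. The quotient $e/n$ is
read in $F/\cM$.
\end{defn}

We usually drop the indices $F$ and $\psi$. The class $\Ce$ is closed under sums,
products, complex conjugation, composition with definable maps, and extension by
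zero. We call $H$ \emph{non-negative} if all its values are real and $\ge0$. The
supremum of the empty set is $0$.

\begin{notn}[Ingredients]
Fix an expression of $H$ as a sum of terms \eqref{eq:term}. Its \emph{integer
ingredients} are the functions $\alpha$ and $\beta_j$, and the characteristic
functions of $Y$, of $Y'$ and of the graph of $e$, taken from all terms. Its
\emph{phases} are the functions $g$, extended by zero, together with the zero
function. After adding dummy variables, these are finitely many definable
functions from $U\times R$ to $\VG$ or to $\VF$, for a single residue set $R$.
\end{notn}

\begin{notn}[Admissible losses]
We write $A\lesssim B$ if $A\le q^{a+\ord c}B$ for some integers $a\ge0$ and
$c\ge1$ independent of $F\in\Loc$, of $\psi$, and of the point considered. Since
$q\ge2$, every real constant is $\lesssim1$. So are $\ord N$ and
$\#\RF_N=q^{1+\ord N}$ for a fixed $N\ge1$, and so are sums and products of a
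fixed number of non-negative quantities $\lesssim1$.
\end{notn}

\subsection{Quantifier elimination, cells, and integration}

The three theorems of this subsection come from \cite{CH}, and they are the only
results that we import. None of them concerns the size of a $\Ce$-function, and
none depends on the non-cancellation theorem. They are stated in \cite{CH} in
characteristic zero; like \cite{CGH18}, we use them for $F\in\Loc$. (Once their
data are chosen, the first two are first order assertions, which pass to large
characteristic by the Ax--Kochen/Ershov principle \cite{Pas}. The same is true of
the decompositions by which the third is proved.)

\begin{thm}[Quantifier elimination]\label{thm:qe}
Let $Z\subset\VF^a\times R\times\VG^b$ be definable, with $R$ a residue set.
There are an integer $N\ge1$, a finite tuple $p$ of polynomials over $\ZZ$, and
finitely many affine forms $L_j$ over $\ZZ$ such that, for each $F\in\Loc$,
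whether $P=(y,\xi,z)$ lies in $Z_F$ is determined by
\begin{enumerate}
\item $\xi$, $\ac_N p(y)$, and the classes of $z$ and $\ord p(y)$ modulo $N$;
\item the integers $L_j(P):=L_j(z,\ord p(y))$, where all negative values are
identified, and so are all values greater than $\ord N$.
\end{enumerate}
In this statement $\ord0$ is read as $0$.
\end{thm}

This is \cite[Theorem~5.1.1]{CH}, in the form of weak orthogonality. Indeed, a
formula without $\VF$- and $\VG$-quantifiers sees the value group only through
congruences, linear inequalities, and the maps
$\overline{\mathrm{cross}}_n\colon\VG\to\RF_n$ applied to affine forms; and
$\overline{\mathrm{cross}}_n$ vanishes outside $[0,\ord n]$.

Write $L_j^0$ for the part of $L_j$ which is linear in $z$. If $v\in N\ZZ^b$, and
if $P=(y,\xi,z)$ lies in $Z_F$ while $P+v:=(y,\xi,z+v)$ does not, then the data
in (2) must differ at the two points. Hence
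\begin{equation}\label{eq:exit}
L_j^0(v)\ne0\quad\text{and}\quad|L_j(P)|\le\ord N+|L_j^0(v)|
\qquad\text{for some }j.
\end{equation}

For $B\subset F$, call $f\colon B\to F$ a \emph{similarity} if there is
$c\in\ZZ\cup\{\infty\}$ with $\ord(f(t)-f(t'))=c+\ord(t-t')$ for all $t\ne t'$ in
$B$. The value $c=\infty$ corresponds to constant functions.

\begin{thm}[Cell decomposition]\label{thm:cell}
Given finitely many definable functions from $X\times\VF$ to $\VG$ or to $\VF$,
there is a definable map $\varphi\colon X\times\VF\to R'\times\VG^2$, with $R'$ a
residue set, such that the following holds for $F\in\Loc$ and $x\in X_F$. Each
non-empty fiber of $\varphi(x,\cdot)$ is a point or a ball, on which the given
$\VG$-valued functions are constant and the given $\VF$-valued functions are
similarities.
\end{thm}

This is a weak form of cell decomposition with the Jacobian property
\cite[Theorem~5.3.1]{CH}; see also \cite{CLip}. The map $\varphi$ records the
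residue parameters of the cell containing a point, the number of that cell, and
the valuation of the distance to its center (or $0$, for a cell which is a
graph).

\begin{thm}[{Integration; \cite[Theorem~4.1.1]{CH}}]\label{thm:int}
Let $U\subset X\times Y$ be definable and let $H\in\Ce(U)$. Some function in
$\Ce(X)$ equals $\int_{U_x}H(x,y)\,dy$ wherever this integral converges
absolutely. Here $\VF$ carries the Haar measure and the other sorts carry the
counting measure.
\end{thm}

We need this only for finite sums and for locally constant functions on balls.

\section{Suprema and uniform bounds}

\subsection{Results about suprema and bounds}\label{sec:results}

Throughout, $X$ and $W$ are definable sets. We state three theorems, each of
which follows quickly from the next. The first combines Theorems~2.1.1
and~2.1.2(2) of \cite{CGH18}, and the second is Theorem~2.1.3 of that paper.

\begin{thm}[Bounds]\label{thm:bounds}
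For each $H\in\Ce(X\times W)$ there is a definable $\gamma\colon X\to\VG$ such
that, for $F\in\Loc$, $\psi\in\cD_F$ and $x\in X_F$, the supremum
$\sup_w|H(x,w)|$ is either infinite or at most $q^{\gamma(x)}$. If $X=\VG^m$, one
can take $\gamma(x)=b\sum_i|x_i|+a+\ord c$ with positive integers $a,b,c$.
\end{thm}

\begin{thm}[Approximate suprema]\label{thm:main}
For each $H\in\Ce(X\times W)$ there are a non-negative $G\in\Ce(X)$ and a
definable constant $d\in\VG$, of the form $a+\ord c$ with positive integers
$a,c$, such that
\[
\sup_{w\in W_F}|H_{F,\psi}(x,w)|^2\ \le\ G_{F,\psi}(x)\ \le\
q_F^{d_F}\sup_{w\in W_F}|H_{F,\psi}(x,w)|^2
\]
for all $F\in\Loc$, $\psi\in\cD_F$ and $x\in X_F$ at which the supremum is
finite.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
As in \cite{CGH18}, bound the function $G$ of Theorem~\ref{thm:main} termwise.
The absolute value of \eqref{eq:term} is $\lesssim q^{\alpha+\sum_j|\beta_j|}$,
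so $G\le q^\gamma$ for a definable $\gamma\ge0$, and this $\gamma$ works. If
$X=\VG^m$, apply \eqref{eq:exit} to the graph of $\gamma$, with
$v=(0,\dots,0,N)$. The polynomials $p$ are now integer constants, and the form
$L_j$ so obtained involves the last coordinate. Solving the inequality for
$\gamma(x)$ gives a bound of the required shape.
\end{proof}

For non-negative functions the square is unnecessary. This is the version that
can be proved one variable at a time.

\begin{thm}[Suprema of non-negative functions]\label{thm:pos}
For each non-negative $H\in\Ce(X\times W)$ there is a non-negative $G\in\Ce(X)$
such that
\[
G(x)\lesssim\sup_{w\in W}H(x,w)\lesssim G(x)
\]
wherever the supremum is finite.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:pos} to $H\overline H$, and multiply the resulting
function by the factor $q^{a+\ord c}$ implicit in the second inequality.
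\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}\label{sec:proof}

We need one lemma for the valued field and two for the value group.

\begin{lem}[Averaging]\label{lem:ball}
Let $B\subset F$ be a ball, let $\psi\in\cD_F$, and let
$g_1,\dots,g_s\colon B\to F$ be continuous functions whose pairwise differences
are similarities. Every complex linear combination $h$ of the functions
$\chi_i=\psi\circ g_i$ satisfies
\[
\sup_B|h|\le s\cdot\mean_B|h|.
\]
\end{lem}

\begin{proof}
Let $B=t_0+\varpi^m\cO$ and let $f$ be a similarity on $B$, with constant $c$. If
$c+m>0$, then $\psi\circ f$ is constant. Otherwise $B$ is a finite disjoint union
of balls $t+\varpi^{-c}\cO$. The $q$ cosets of $\varpi^{1-c}\cO$ in such a ball
are sent by $f$ into the $q$ distinct cosets of $\cM$ in $f(t)+\cO$. Since $\psi$
is a non-trivial character on $\cO/\cM$, the mean of $\psi\circ f$ is then zero.

Taking $f=g_i-g_j$, we see that $\chi_i$ and $\chi_j$ are proportional or
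orthogonal on $B$. So $h=\sum_{i\in J}c_i\chi_i$ for a pairwise orthogonal
subfamily $(\chi_i)_{i\in J}$, and
$|c_i|=|\mean_B(h\overline{\chi_i})|\le\mean_B|h|$ for each $i\in J$.
\end{proof}

Fix an integer $k\ge1$, and let $I\ne\ZZ$ be a non-empty interval of integers. If
$I=[u,v]$, its \emph{nodes} are the real numbers $u+\frac jk(v-u)$ for
$j=0,\dots,k$. If $I$ is a half-line, its only node is its endpoint. Let $S_r(I)$
be the set of points of $I$ at distance at most $2r+1$ from a node. We write
$\|h\|_A=\sup_A|h|$.

\begin{lem}[Sampling]\label{lem:sample}
Let $q\ge2$, and let $h(m)=\sum_bP_b(m)q^{bm}$, where $b$ runs over a finite set
of integers and the $P_b$ are non-zero complex polynomials of degree at most $k$.
Let $r$ be an integer with $r\ge\sum_{b\ne0}(1+\deg P_b)$. If $h$ is bounded on
$I$, then
\[
\|h\|_I\le3^rC_k\,\|h\|_{S_r(I)},\qquad\text{where }C_k=(k+1)(2k)^k.
\]
\end{lem}

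\begin{proof}
Suppose first that $h$ is a polynomial, as it is when $r=0$. If $I$ is a
half-line, then $h$ is constant. If $I=[u,u+t]$ with $t<k$, then $S_0(I)=I$. If
$t\ge k$, the $k+1$ points $u+\lfloor jt/k\rfloor$ lie in $S_0(I)$ and are at
least $\lfloor t/k\rfloor\ge t/(2k)$ apart. Their Lagrange basis polynomials are
therefore bounded by $(2k)^k$ on $I$, and the inequality follows.

Otherwise we use induction on $r$. Choose an exponent $b\ne0$ occurring in $h$,
let $\varepsilon=\pm1$ be its sign, and put
\[
\tilde h(m)=h(m)-q^{-|b|}h(m+\varepsilon).
\]
This replaces $P_b(m)$ by $P_b(m)-P_b(m+\varepsilon)$ and raises no other degree,
so the condition on the degrees holds for $\tilde h$ with $r-1$ in place of $r$.

Let $I'$ be $I$ without its endpoints. We may assume that $\|h\|_I$ exceeds the
values of $|h|$ at the endpoints, since these lie in $S_r(I)$. Then $I'$ is
non-empty, $\tilde h$ is bounded on $I'$, and $q^{-|b|}\le\frac12$ gives
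\[
\|h\|_I=\|h\|_{I'}\le\|\tilde h\|_{I'}+\tfrac12\|h\|_I.
\]
Every node of $I'$ is within $1$ of a node of $I$. So if $m\in S_{r-1}(I')$, then
both $m$ and $m+\varepsilon$ lie in $S_r(I)$. Consequently
\[
\|h\|_I\le2\|\tilde h\|_{I'}
\le2\cdot3^{r-1}C_k\|\tilde h\|_{S_{r-1}(I')}
\le2\cdot3^{r-1}C_k\cdot\tfrac32\|h\|_{S_r(I)}.\qedhere
\]
\end{proof}

Call $w\in\ZZ$ an \emph{$n$-break} of a function $f\colon\ZZ\to\ZZ$ if
$f(w-n)+f(w+n)\ne2f(w)$. Call it an $n$-break of $f\colon\ZZ\to F$ if $f(w-n)$,
$f(w)$ and $f(w+n)$ are not all equal.

\begin{lem}[Counting breaks]\label{lem:breaks}
Let $f$ be a definable function from $X\times\VG$ to $\VG$ or to $\VF$. For each
fixed, sufficiently divisible $n\ge1$, the number of $n$-breaks of $f(x,\cdot)$
is $\lesssim1$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:qe} to the graph of $f$, and let $n$ be a multiple of $N$.
We shall use \eqref{eq:exit} only for finitely many vectors $v$, independent of
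$F$ and $x$. Let $C$ bound all the corresponding $|L_j^0(v)|$, and call an integer
\emph{small} if its absolute value is at most $\ord N+C$. The number of small
integers is $\lesssim1$. Now fix $F$ and $x$.

Suppose that $f$ is $\VF$-valued. Each value $y=f(x,w)$ is a root of one of those
polynomials $p_i(x,\cdot)$ which are not identically zero. Otherwise $\ord p$ and
$\ac_Np$ would be constant near $y$, and the graph would contain $(x,w,y')$ for
all $y'$ near $y$. So $f(x,\cdot)$ takes a bounded number of values. Fix one of
them, $y$. If $w$ is an $n$-break with $f(x,w)=y$, then \eqref{eq:exit} with
$v=\pm n$ shows that some $L_j$ involving $w$ is small at $(x,w,y)$. The index $j$
and this small value determine $w$, so there are $\lesssim1$ such $w$.

Suppose that $f$ is $\VG$-valued. As a function of $(w,z)\in\ZZ^2$, where $z$ is
the coordinate for the value of $f$, we have $L_j=a_jw+b_jz+c_j$, with $a_j,b_j$
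independent of $F$ and $x$. Require $n$ to be divisible by $Nb_j$ whenever
$b_j\ne0$. Let $P=(w,f(x,w))$. As $P+(0,N)$ is not on the graph, some $L_j$ with
$b_j\ne0$ is small at $P$. The vector $v=(n,-na_j/b_j)$ lies in $N\ZZ^2$ and
satisfies $L_j^0(v)=0$. If $w$ is an $n$-break, then one of $P\pm v$ is not on the
graph, so some $L_i$ with $L_i^0(v)\ne0$ is small at $P$ as well. The vectors
$(a_i,b_i)$ and $(a_j,b_j)$ are linearly independent. Hence $i$, $j$ and the two
small values determine $P$, and again there are $\lesssim1$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Extending $H$ by zero, we may assume that $W$ is a product of sorts. If the
theorem holds for $W_1$ and for $W_2$, with arbitrary $X$ and $H$, then it holds
for $W_1\times W_2$. Indeed, first approximate $\sup_{w_2}H(x,w_1,w_2)$ by
$G_1(x,w_1)\ge0$. If $H(x,\cdot,\cdot)$ is bounded, this approximation is valid
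for every $w_1$. Then $G_1(x,\cdot)$ is bounded, and it remains to approximate its
supremum. So it suffices to treat the three kinds of sorts, which we do in the
following order.

\medskip

\emph{The case $W=\RF_n$.} Take $G(x)=\sum_wH(x,w)$, and use $\#\RF_n\lesssim1$.

\medskip

\emph{The case $W=\VG$.} Write $H$ as a sum of $s$ terms \eqref{eq:term}, each
with at most $k$ factors $\beta_j$, where $k\ge1$. Put $r=s(k+1)$. Apply
Lemma~\ref{lem:breaks}, with parameter set $X\times R$ and with one common $n$,
to all integer ingredients and phases $f(x,w,\xi)$ of $H$. Let $E_x\subset\ZZ$
consist of $0,\dots,n-1$ and of the $n$-breaks of all the functions
$f(x,\cdot,\xi)$, for $\xi\in R$. Let $S_x\supset E_x$ be the set of integers at
distance at most $n(2r+1)$ from a point
\[
u+\tfrac jk(v-u),\qquad u,v\in E_x,\quad j\in\{0,\dots,k\}.
\]
Both families of sets are definable. Since $\#R\lesssim1$, we have
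$\#E_x\lesssim1$, and hence $\#S_x\lesssim1$. By Theorem~\ref{thm:int}, the
non-negative function
\[
G(x)=\sum_{w\in S_x}H(x,w)
\]
lies in $\Ce(X)$, and $G(x)\lesssim\sup_wH(x,w)$.

Conversely, let $H(x,\cdot)$ be bounded. We show that $H(x,w)\le3^rC_kG(x)$ for
every $w$. This is clear for $w\in E_x$. For $w\notin E_x$, let $I$ be the
interval of integers which extends from $0$, in each direction, up to and
including the first $m$ with $w+nm\in E_x$, or indefinitely if there is no such
$m$. Then $I$ contains $-1,0,1$, and $I\ne\ZZ$ because $E_x$ meets every class
modulo $n$.

No interior point of $I$ corresponds to a break. So for each $\xi$, as functions
of $m\in I$, the phases at $(x,w+nm,\xi)$ are constant and the integer
ingredients are affine with integer slopes. The characteristic functions among
the latter are constant, since they take at most two values and $\#I\ge3$. On $I$,
each term \eqref{eq:term} of $h(m)=H(x,w+nm)$ therefore has the form
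$P(m)q^{bm}$, with $\deg P\le k$ and $b\in\ZZ$. The map $m\mapsto w+nm$ sends the
endpoints of $I$ into $E_x$, and hence sends $S_r(I)$ into $S_x$. By
Lemma~\ref{lem:sample},
\[
H(x,w)=h(0)\le3^rC_k\|h\|_{S_r(I)}\le3^rC_kG(x).
\]

\medskip

\emph{The case $W=\VF$.} Let $\alpha_i$ be the integer ingredients of $H$ and
$g_i$ its phases. Apply Theorem~\ref{thm:cell}, with parameters
$(x,\xi,\xi')\in X\times R\times R$, to the functions
\begin{equation}\label{eq:list}
w\mapsto\alpha_i(x,w,\xi)\qquad\text{and}\qquad
w\mapsto g_i(x,w,\xi)-g_j(x,w,\xi').
\end{equation}
With the resulting $\varphi$, put $\Lambda=R\times R\times(R'\times\VG^2)$ and
\[
B_{x,\lambda}=\{w\in F\mid\varphi(x,\xi,\xi',w)=\rho\}
\qquad\text{for }\lambda=(\xi,\xi',\rho)\in\Lambda.
\]
Call $(x,\lambda)$ \emph{good} if $B_{x,\lambda}$ is non-empty and if, for
\emph{every} pair in $R\times R$ and all $i,j$, the first function in
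\eqref{eq:list} is constant on $B_{x,\lambda}$ and the second is a similarity on
it. This is a definable condition.

For each $x$, the sets $B_{x,\lambda}$ with $(x,\lambda)$ good cover $F$. Indeed,
given $w$, each of the finitely many pairs $(\xi,\xi')$ provides one fiber
containing $w$. These fibers are points or balls, so they are nested, and the
smallest one is good.

For good $(x,\lambda)$, let $A(x,\lambda)$ be the mean of $H(x,\cdot)$ over
$B_{x,\lambda}$; for other pairs put $A(x,\lambda)=0$. Where $B_{x,\lambda}$ is a
point, the mean is the value at that point, so $A$ is the composition of $H$ with
a definable map. Where it is a ball, its volume is $q^{-m(x,\lambda)}$ with $m$
definable, and $A=q^m\int_{B_{x,\lambda}}H$. Thus $A$ is a non-negative element
of $\Ce(X\times\Lambda)$, by Theorem~\ref{thm:int}.

On a good ball all integer ingredients are constant. By \eqref{eq:term},
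$H(x,\cdot)$ is there a linear combination of the functions
$\psi(g_i(x,\cdot,\xi))$, whose number is $\lesssim1$. The differences of the
$g_i(x,\cdot,\xi)$ are similarities. As $0$ is a phase, each $g_i(x,\cdot,\xi)$
is itself a similarity, hence continuous. Lemma~\ref{lem:ball} and the covering
property now give
\[
\sup_{\lambda\in\Lambda}A(x,\lambda)\ \le\ \sup_{w\in F}H(x,w)\ \lesssim\
\sup_{\lambda\in\Lambda}A(x,\lambda).
\]
The set $\Lambda$ is a product of the sorts already treated. Applying the theorem
to $A$ yields the required $G$.
\end{proof}

\begin{rem}
If $H$ involves no additive character, then neither does $G$, because
integration preserves this smaller class \cite[Theorem~4.1.1]{CH}. Constants
added to the language can be handled in Theorem~\ref{thm:main} as further
coordinates of $x$, as in \cite[Appendix~A]{CGH18}.
\end{rem}

\end{document}
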